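# The Fermi Function of Many Charged Particles to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a pointlike vertex emits three or more slow charged particles, the Coulomb correction is usually approximated by a product of two-body Fermi functions. We derive the exact non-relativistic correction $F_N$ for any number of particles with arbitrary masses and charges. The results are as follows.
(1) The ladder diagrams of all orders are the moments of one real random variable, and their sum is its characteristic function times an explicit factor.
(2) This formula holds at every coupling. It gives the exact scattering state at the origin.
(3) Beyond first order, $\ln F_N$ is even in $\alpha$. The ladder series converges at weak coupling and gives upper and lower bounds at any coupling.
(4) We give $F_N$ explicitly through third order, with a bound on the remainder. The product approximation fails at second order.

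## 1 Introduction

The Coulomb interaction between the two charged products of a beta decay multiplies the rate by the Fermi function. Its non-relativistic form is

$$
F_2(\eta)=\frac{2\pi\eta}{1-e^{-2\pi\eta}}=e^{\pi\eta}\,|\Gamma(1-i\eta)|^2, \tag{1.1}
$$

where $\eta=\alpha/v$ for opposite unit charges with relative velocity $v$.

Matsuzaki and Tanaka [1] wrote the $n$-loop ladder diagram as an iterated integral and recovered eq. (1.1) through fourth order. For two particles, the sum to all orders is known [2]. Hill and Plestid [3] obtained it for Schrödinger and Dirac particles in the field of a static nucleus. In that setting, each outgoing particle gives an independent factor.

Much less is known when three or more particles of finite mass all interact. The standard correction is

$$
F_{\rm prod}=\prod_{a}F_2(\eta_a), \tag{1.2}
$$

where $a$ runs over the pairs. It is called the Riverside approximation or the generalized Gamow factor [4, 5]. It follows from an approximate product wave function [6], and it is also used for $K\to3\pi$ [7].

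The closest work to ours is by Gangadharan [8], who evaluated the three-pion diagrams numerically at order $\alpha^2$, and at order $\alpha^3$ for one kinematic point. That work left open whether the true factor lies above or below eq. (1.2) at low relative momentum. We know of no earlier all-order result for this problem.

In this paper, we show that for $N$ particles

$$
\boxed{\;F_N=\exp\Big(\pi\sum_a\eta_a\Big)\,\Big|\,\mathbb E\exp\Big(i\sum_a\eta_aX_a\Big)\Big|^2\;} \tag{1.3}
$$

at every coupling. The $X_a$ are explicit real functionals of one Brownian path, and they do not depend on the charges. Treating them as independent gives exactly eq. (1.2).

We use the Feynman–Kac formula [9] and Dollard's wave operator [10]. The idea of reaching Schrödinger evolution from Brownian motion by a complex rescaling goes back to Doss [11]. Our calculation for a single pair is a probabilistic form of the usual separation in parabolic coordinates, and it resembles Dufresne's identity [12].

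In Section 2, we sum the ladder diagrams. In Section 3, we prove eq. (1.3) without expanding in $\alpha$. In Section 4, we derive bounds and the convergence of the series. In Section 5, we calculate $F_N$ through third order and apply it to three pions. Section 6 contains the conclusions, and Appendix A contains the infrared estimates.

## 2 $n$-Loop Ladder Diagrams

We work in the non-relativistic limit, where only Coulomb exchange remains. Particle $j$ has mass $m_j$ and charge $z_je$. A pair $a=(ij)$ has separation $\mathbf r_a=\mathbf r_i-\mathbf r_j$, reduced mass $m_a$ and relative velocity $\mathbf v_a\neq0$. We define

$$
g_a=-\alpha z_iz_j,\qquad \eta_a=\frac{g_a}{v_a},\qquad q_a=m_av_a,\qquad \eta_{\rm tot}=\sum_a\eta_a .
$$

We use the $3N$-dimensional vectors $x=(\sqrt{m_j}\,\mathbf r_j)$ and $P=(\mathbf p_j/\sqrt{m_j})$. The linear maps $L_ax=\sqrt{m_a}\,\mathbf r_a$ satisfy

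$$
L_aP=\sqrt{m_a}\,\mathbf v_a\equiv\mathbf u_a,\qquad L_aL_b^{T}=c_{ab}\mathbf 1 . \tag{2.1}
$$

Here $c_{aa}=1$, and $c_{ab}=0$ for disjoint pairs. If two different pairs share particle $i$, then $c_{ab}=\pm\sqrt{m_am_b}/m_i$, so $|c_{ab}|<1$. The Hamiltonian is

$$
H=H_0-V,\qquad H_0=-\tfrac12\Delta,\qquad V(x)=\sum_a\frac{g_a}{|\mathbf r_a|}=\sum_a\frac{\eta_au_a}{|L_ax|}. \tag{2.2}
$$

Let $\mu$ be the photon mass. The sum of the $n$-loop ladders, divided by the tree amplitude, is

$$
\mathcal M_n=\sum_{a_1,\dots,a_n}\int\prod_{l=1}^n\frac{d^3\mathbf k_l}{2\pi^2}\,\frac{g_{a_l}}{\mathbf k_l^2+\mu^2}\,\frac1{\frac12K_l^2+P\cdot K_l-i0},
\qquad K_l=\sum_{j\le l}\frac{L_{a_j}^T\mathbf k_j}{\sqrt{m_{a_j}}}. \tag{2.3}
$$

Each rung may join any pair. For $N=2$, this is the integral studied in Ref. [1].

We replace $P$ by $zP$ with ${\rm Im}\,z>0$, and call the result $\mathcal M_n(z)$. Then $|\frac12K^2+zP\cdot K|\ge{\rm const}\cdot K^2$. Integrating over $\mathbf k_n,\mathbf k_{n-1},\dots$ in turn, we see that the integral converges absolutely and is analytic in $z$.

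The physical amplitude is the boundary value at $z=1$. This is the usual meaning of $i0$: with Feynman parameters, the momenta enter through one denominator $A_1\mu^2-A_2z^2-i0$, where $A_1,A_2\ge0$.

Let $B_t$ be a standard Brownian motion in $\mathbb R^{3N}$ starting at the origin. For $z=i\zeta$ with $\zeta>0$, each propagator is

$$
\frac1{\frac12K^2+i\zeta P\cdot K}=\int_0^\infty dt\;\mathbb E\,e^{-iK\cdot(\zeta Pt+B_t)} .
$$

Since Brownian increments are independent, the $n$ propagators join into one path with $n$ ordered times. The $\mathbf k_l$ integrals give Yukawa potentials at these times. With $V_\mu=\sum_ag_ae^{-\mu|\mathbf r_a|}/|\mathbf r_a|$, we obtain

$$
\mathcal M_n(i\zeta)=\frac1{n!}\,\mathbb E\Big[\int_0^\infty V_\mu(\zeta Pt+B_t)\,dt\Big]^n. \tag{2.4}
$$

Here and below, the power is taken inside the expectation.

For each pair, we define

$$
\mathbf R_a(s)=u_aL_a(Pt+B_t)\Big|_{t=s/u_a^2},\qquad X_a(\nu)=\int_0^\infty\frac{e^{-\nu R_a(s)}}{R_a(s)}\,ds ,
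$$

where $R_a=|\mathbf R_a|$. Each $\mathbf R_a$ is a three-dimensional Brownian motion with unit drift. We also define

$$
I_a(T)=\int_0^T\frac{u_a\,dt}{|L_a(Pt+B_t)|}=\int_0^{u_a^2T}\frac{ds}{R_a(s)},\qquad
X_a=\lim_{T\to\infty}\big[I_a(T)-\ln(2u_a^2T)\big]. \tag{2.5}
$$

Appendix A shows that this limit exists almost surely and in every $L^k$ with $k<\infty$. It also shows that, for $0<|\nu|\le1$, $X_a(\nu)$ is analytic in ${\rm Re}\,\nu>0$ and continuous up to ${\rm Re}\,\nu=0$, with

$$
X_a(\nu)=X_a+\ln\frac2\nu-\gamma_E+O(|\nu|^{1/3}) \tag{2.6}
$$

in every $L^k$.

Brownian scaling and analytic continuation in $\zeta=-iz$ turn eq. (2.4) into

$$
\mathcal M_n(z)=\frac1{n!}\Big(\frac iz\Big)^n\,\mathbb E\Big[\sum_a\eta_aX_a\Big(\frac{i\mu}{zq_a}\Big)\Big]^n .
$$

We let $z\to1$ and use eq. (2.6). With

$$
Y=\sum_a\eta_aX_a,\qquad \phi_\mu=\sum_a\eta_a\Big(\ln\frac{2q_a}\mu-\gamma_E\Big),
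$$

the amplitude is

$$
\mathcal M_n=\frac1{n!}\,\mathbb E\Big[iY+i\phi_\mu+\frac\pi2\eta_{\rm tot}\Big]^n+O\big(\mu^{1/3}|\ln\mu|^{n-1}\big). \tag{2.7}
$$

Therefore, at every order in $\alpha$, and up to terms that vanish with $\mu$,

$$
\sum_n\mathcal M_n=e^{i\phi_\mu}\mathcal A,\qquad \mathcal A=e^{\pi\eta_{\rm tot}/2}\;\mathbb E\,e^{iY}. \tag{2.8}
$$

The infrared divergence is a pure phase, and $F_N=|\mathcal A|^2$ is eq. (1.3).

Next, we find the distribution of a single $X_a$. We drop the label $a$ and write $\mathbf R_s=\mathbf ns+\mathbf W_s$, where $|\mathbf n|=1$. Let $\xi=R+\mathbf n\cdot\mathbf R$ and $\tau_s=\int_0^sds'/R_{s'}$. Itô's formula gives

$$
d\xi=(1+\xi)\,d\tau+dM,\qquad d\langle M\rangle=2\xi\,d\tau ,
$$

where $M$ is a local martingale. In terms of the clock $\tilde\tau=1-e^{-\tau}$, the process $Z=e^{-\tau}\xi$ obeys

$$
dZ=d\tilde\tau+\sqrt{2Z}\,d\beta,\qquad Z_0=0,
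$$

where $\beta$ is a Brownian motion. Thus $2Z$ has the law of the squared length of a planar Brownian motion [13, Ch. XI]. At $\tilde\tau=1$, $Z$ is exponentially distributed with mean one.

As $s\to\infty$, we have $\tilde\tau\to1$ and $\xi_s/2s\to1$. Hence $e^{-X}=Z_1$, and

$$
\mathbb E\,e^{\lambda X_a}=\Gamma(1-\lambda)\qquad({\rm Re}\,\lambda<1). \tag{2.9}
$$

This is the Gumbel distribution, whose variance is $\pi^2/6$. For $N=2$, eqs. (2.8) and (2.9) reproduce the known amplitude [3], including its phase. The zeta values in Ref. [1] are the cumulants $(n-1)!\,\zeta(n)$ of this distribution, divided by $(n-1)!$.

## 3 The Amplitude at Arbitrary Coupling

Eq. (2.8) was derived order by order. We now show that $\mathcal A$ is the exact scattering state at the origin, even when the series diverges or $H$ has bound states.

Let $D(T)=\prod_a(2u_a^2T)^{-i\eta_a}$, which acts by multiplication in momentum space. We use three standard results.

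- **Dollard's theorem [10].** The limit $\Omega f=\lim_{T\to\infty}e^{-iTH}e^{iTH_0}D(T)f$ exists in $L^2$, and $e^{-isH}\Omega=\Omega e^{-isH_0}$. This is the incoming wave operator for $N$ free particles. The outgoing one follows by time reversal.
- **The Feynman–Kac formula [9].** For $t>0$, $e^{-tH}$ maps $L^2$ boundedly into the bounded continuous functions, and $(e^{-tH}f)(0)=\mathbb E\big[e^{\int_0^tV(B_s)ds}f(B_t)\big]$.
- **The Phragmén–Lindelöf theorems [14, §5.6].** Let $h$ be analytic in a quadrant, continuous on its closure, and $O(e^{C|t|})$. If $h$ has finite limits at infinity along both edges, then it is bounded and the two limits are equal.

We take $f(x)=\int dP\,\hat f(P)e^{iP\cdot x}$, where $\hat f$ is smooth and has compact support in the region where all $u_a\ne0$. For $t>0$, we define

$$
\Phi(t,P)=e^{tP^2/2}\,\mathbb E\exp\Big[\int_0^tV(B_s)\,ds+iP\cdot B_t\Big].
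$$

Since $V$ is homogeneous of degree $-1$, Brownian scaling gives

$$
\Phi(t,P)=e^{tP^2/2}\,\mathbb E\exp\Big[\sqrt t\,\big(J+iP\cdot B_1\big)\Big],\qquad J=\int_0^1V(B_s)\,ds . \tag{3.1}
$$

For a three-dimensional Brownian motion, Itô's formula gives $\int_0^1ds/|\mathbf W_s|=|\mathbf W_1|-\beta_1$, where $\beta$ is a one-dimensional Brownian motion. Hence $J$ has Gaussian tails. It follows that $\Phi$ is an entire function of $\sqrt t$, and that $|\Phi|\le Ce^{C|t|}$ on the support of $\hat f$.

We consider

$$
h(t)=\int dP\,\hat f(P)\,\Phi(t,P)\,D(1-it)
$$

on the quadrant ${\rm Re}\,t\le1$, ${\rm Im}\,t\ge0$, with principal branches. It is analytic inside, continuous on the closure, and $O(e^{C|t|})$. We calculate its limits along the two edges.

First, we take $t=1+iT$. For real $t>0$, the Feynman–Kac formula gives

$$
h(t)=\big(e^{-tH}e^{tH_0}D(1-it)f\big)(0).
$$

Both sides are analytic for ${\rm Re}\,t>0$, ${\rm Im}\,t>-1$, so

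$$
h(1+iT)=\big(e^{-H}\,e^{-iTH}e^{iTH_0}D(T+1-i)\,e^{H_0}f\big)(0).
$$

The ratio $D(T+1-i)/D(T)$ tends to one uniformly on the support of $\hat f$. The map $f\mapsto(e^{-H}f)(0)$ is continuous on $L^2$. Thus Dollard's theorem gives

$$
\lim_{T\to\infty}h(1+iT)=\big(e^{-H}\Omega\,e^{H_0}f\big)(0)=(\Omega f)(0). \tag{3.2}
$$

The same identity, $\Omega f=e^{-H}\Omega e^{H_0}f$, shows that $\Omega f$ is continuous.

Second, we take $t=-T$, so that $\sqrt t=i\sqrt T$. Undoing the scaling in eq. (3.1), we have

$$
\Phi(-T,P)=\mathbb E\Big[e^{i\int_0^TV(B_s)ds}\,e^{-P\cdot B_T-TP^2/2}\Big]=\mathbb E\exp\Big[i\sum_a\eta_aI_a(T)\Big].
$$

In the last step, the Cameron–Martin formula gives the path a drift $-P$, and we use $V(-x)=V(x)$. We also have $D(1+iT)/D(T)\to e^{\pi\eta_{\rm tot}/2}$. By eq. (2.5) and bounded convergence,

$$
\lim_{T\to\infty}h(-T)=\int dP\,\hat f(P)\,\mathcal A(P). \tag{3.3}
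$$

The limits (3.2) and (3.3) must agree. Therefore

$$
(\Omega f)(0)=\int dP\,\hat f(P)\,\mathcal A(P) \tag{3.4}
$$

for all masses and all real couplings $g_a$.

By eq. (A.1), $\Phi(-T,P)D(T)$ converges locally uniformly in $P$, so $\mathcal A$ is continuous. Eq. (3.4) therefore identifies $\mathcal A(P)$, at every $P$ with all $v_a\neq0$, as the value of the scattering state at the origin. This proves eq. (1.3) at arbitrary coupling.

## 4 Bounds and Convergence

Let $Y'$ be an independent copy of $Y$. Eq. (1.3) can be written as

$$
e^{-\pi\eta_{\rm tot}}F_N=\mathbb E\cos(Y-Y'). \tag{4.1}
$$

The joint distribution of the $X_a$ depends only on the masses and momenta. Hence

$$
F_N(\alpha)\le e^{\pi\eta_{\rm tot}},\qquad F_N(\alpha)=e^{2\pi\eta_{\rm tot}}F_N(-\alpha), \tag{4.2}
$$

where $\eta_{\rm tot}$ is evaluated at $+\alpha$. In particular, all odd orders of $\ln F_N$ beyond the first vanish, for every $N$.

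We define

$$
\bar\eta=\sum_a|\eta_a|,\qquad b_n=\frac{\mathbb E(Y-Y')^{2n}}{(2n)!}.
$$

By eq. (2.9), $X_a-X_a'$ has the characteristic function $\pi\lambda/\sinh\pi\lambda$. Its Taylor coefficients and Minkowski's inequality give, for $n\ge1$,

$$
0\le b_n\le2(1-2^{1-2n})\,\zeta(2n)\,\bar\eta^{2n}\le2\bar\eta^{2n}. \tag{4.3}
$$

The Taylor polynomials of the cosine lie alternately above and below it on the whole real line. Thus, at any coupling,

$$
e^{-\pi\eta_{\rm tot}}F_N=\sum_{j=0}^{n-1}(-1)^jb_j+(-1)^n\vartheta_n\,b_n,\qquad 0\le\vartheta_n\le1. \tag{4.4}
$$

Successive truncations are upper and lower bounds, and the series converges for $\bar\eta<1$. This range cannot be enlarged in general, because eq. (1.1) has poles at $\eta=\pm i$.

By Hölder's inequality and eq. (2.9), $\mathbb E\,e^{i\lambda Y}$ is analytic in the strip $|{\rm Im}\,\lambda|<1/\bar\eta$. Therefore the ladder series determines $F_N$ at every real coupling by analytic continuation.

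## 5 The Result Through Third Order

We first write the moments as ordinary integrals. We use

$$
\frac1{|\mathbf y|}=\frac1{\sqrt{2\pi}}\int_0^\infty ds\,s^{-3/2}e^{-\mathbf y^2/2s}
$$

and perform the Gaussian average. With the $n\times n$ matrix $A_{lm}=s_l\delta_{lm}+c_{a_la_m}\min(t_l,t_m)$, we obtain

$$
\mathbb E\prod_{l=1}^nI_{a_l}(T)=\prod_{l=1}^n\Big(\frac{u_{a_l}}{\sqrt{2\pi}}\int_0^Tdt_l\int_0^\infty ds_l\Big)\,
\frac{\exp\big[-\frac12\sum_{l,m}(A^{-1})_{lm}\,t_lt_m\,\mathbf u_{a_l}\!\cdot\mathbf u_{a_m}\big]}{(\det A)^{3/2}} . \tag{5.1}
$$

Together with eq. (2.5), this represents every coefficient $b_n$.

Through third order, we need only $b_1={\rm Var}\,Y$. Eqs. (4.3) and (4.4) give

$$
F_N=e^{\pi\eta_{\rm tot}}\Big[1-\frac{\pi^2}6\sum_a\eta_a^2-2\sum_{a<b}\eta_a\eta_bC_{ab}+\vartheta\,\frac{7\pi^4}{360}\bar\eta^4\Big],\qquad0\le\vartheta\le1, \tag{5.2}
$$

where $C_{ab}={\rm Cov}(X_a,X_b)$. It vanishes for disjoint pairs.

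For two pairs that share particle $i$, we orient them as $a=(ij)$ and $b=(ik)$. This does not change $X_a$ or $X_b$. We define

$$
c=\frac{\sqrt{m_am_b}}{m_i},\qquad \rho=\frac{u_b}{u_a},\qquad c_\theta=c\cos\theta,
$$

where $\theta$ is the angle between $\mathbf v_a$ and $\mathbf v_b$.

In eq. (5.1) with $n=2$, we first consider $t_1>t_2$. We substitute

$$
x=\frac{s_1+t_1}{t_1}\ge1,\qquad y=\frac{t_1(s_2+t_2)}{t_2^2}\ge\frac{t_1}{t_2},
$$

and define

$$
U=xy-c^2,\qquad Q=yu_a^2+xu_b^2-2c\,\mathbf u_a\cdot\mathbf u_b .
$$

Then $\det A=t_2^2U$, $ds_1ds_2=t_2^2\,dx\,dy$, and the exponent is $-t_1Q/2U$. The $t_2$ integral is $\int_{t_1/y}^{t_1}dt_2/t_2=\ln y$. The region $t_1<t_2$ gives $\ln x$ in the same way. Integrating over the remaining time, we have

$$
\mathbb E\,I_aI_b=\frac{u_au_b}\pi\int_1^\infty\!\!\int_1^\infty dx\,dy\;\frac{\ln(xy)}{\sqrt U\,Q}\,\big(1-e^{-TQ/2U}\big). \tag{5.3}
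$$

At $c=0$ the two paths are independent, so the same expression gives $\mathbb EI_a\,\mathbb EI_b$.

For $|c|\le c_0<1$, the $c$-derivative of the integrand is bounded by ${\rm const}\cdot\ln(xy)\,(xy)^{-1/2}(x+y)^{-2}$, uniformly in $T$. This bound is integrable. We may therefore subtract the value at $c=0$ and let $T\to\infty$:

$$
C_{ab}=\frac{u_au_b}\pi\int_1^\infty\!\!\int_1^\infty dx\,dy\,\ln(xy)\Big[\frac1{\sqrt U\,Q}-\frac1{\sqrt{xy}\,(yu_a^2+xu_b^2)}\Big]. \tag{5.4}
$$

At fixed $w=xy$, the integral over $1\le x\le w$ is elementary. The result is

$$
\boxed{\;C_{ab}=\frac1\pi\int_1^\infty dw\,\ln w\left[\frac{\Theta(w,c_\theta)}{\sqrt{(w-c^2)(w-c_\theta^2)}}-\frac{\Theta(w,0)}w\right]\;} \tag{5.5}
$$

where

$$
\Theta(w,c_\theta)=\arctan\frac{(w-1)\sqrt{w-c_\theta^2}}{(\rho+\rho^{-1})w-c_\theta(w+1)} .
$$

Eqs. (5.2) and (5.5) give $F_N$ through third order for any $N$. Comparing with eq. (1.2), we find

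$$
\ln\frac{F_N}{F_{\rm prod}}=-2\sum_{a<b}\eta_a\eta_bC_{ab}+O(\bar\eta^4), \tag{5.6}
$$

uniformly in the masses and momenta.

If the shared particle is infinitely heavy, then $c=0$ and $C_{ab}=0$, in agreement with the factorization in Ref. [3]. For finite masses and $\theta\le\pi/2$, the integrand of eq. (5.4) is positive, so $C_{ab}>0$. Thus the product formula is not exact at second order.

We can also bound $C_{ab}$ in closed form. Since

$$
\frac{\partial\Theta}{\partial c_\theta}\Big|_{c_\theta=0}=\frac1{\sqrt w}\Big(\frac w{w+\rho^2}+\frac w{w+\rho^{-2}}-1\Big),
$$

the term of eq. (5.5) linear in $c$ is $c_\theta\,\kappa(\rho)$, where

$$
\kappa(\rho)=\frac4\pi\Big[\frac{{\rm Ti}_2(\rho)}\rho+\rho\,{\rm Ti}_2(1/\rho)-1\Big],\qquad {\rm Ti}_2(\rho)=\int_0^\rho\frac{\arctan s}s\,ds .
$$

In particular, $\kappa(1)=4(2G-1)/\pi$, where $G$ is Catalan's constant.

We regard $c$ as a free parameter in eq. (5.4). Mehler's formula [15] states that

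$$
C_{ab}=\sum_{n\ge1}c^n\langle X_a^{(n)},X_b^{(n)}\rangle ,
$$

where $X^{(n)}$ is the $n$th Wiener chaos component and both functionals are evaluated on one three-dimensional Brownian motion. By rotation and scaling, $\|X_a^{(n)}\|$ does not depend on $\mathbf u_a$. The squared norms sum to $\pi^2/6$, and the choice $\mathbf u_a=\mathbf u_b$ shows that the first one is $\kappa(1)$. The Cauchy–Schwarz inequality then gives

$$
|C_{ab}-c_\theta\,\kappa(\rho)|\le c^2\Big(\frac{\pi^2}6-\kappa(1)\Big). \tag{5.7}
$$

For $\theta\le\pi/2$, all Taylor coefficients of eq. (5.4) in $c$ are non-negative. In that case we also have $C_{ab}\ge c_\theta\,\kappa(\rho)$.

Finally, we consider three pions of the same charge, with all three relative speeds equal to $v$. This is the symmetric configuration of Ref. [8]. Here $c=1/2$, $\theta=\pi/3$ and $\rho=1$, so the three covariances have a common value $C$ with

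$$
0.264<\frac{2G-1}\pi\le C\le\frac{\pi^2}{24}<0.412 .
$$

With $\eta=\alpha/v$, eq. (5.2) gives

$$
\frac{F_3}{F_{\rm prod}}=\Big(\frac{\sinh\pi\eta}{\pi\eta}\Big)^3\Big[1-\frac{\pi^2}2\eta^2-6C\eta^2+\vartheta\,\frac{63\pi^4}{40}\eta^4\Big].
$$

For $\eta\le0.1$, we have $63\pi^4\eta^2/40<1.54<6C$. Since $\sinh y/y\le e^{y^2/6}$, the ratio is then less than $e^{\pi^2\eta^2/2}(1-\pi^2\eta^2/2)<1$. It is also at least $(1+\pi^2\eta^2/2)(1-3\pi^2\eta^2/4)$. Therefore

$$
0.97<\frac{F_3}{F_{\rm prod}}<1\qquad\text{for }0<\frac\alpha v\le0.1 . \tag{5.8}
$$

This inequality includes all orders in $\alpha/v$. In terms of $Q_3=\sqrt3\,m_\pi v$, it holds down to about 18 MeV. Within the non-relativistic point-source model, it answers the question of Ref. [8] for this configuration: the true factor is smaller than the Riverside approximation, by less than three percent.

## 6 The Concluding Remarks

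We extended the diagrammatic derivation of the Fermi function from two charged particles to any number, and we carried it out to all orders. The sum is eq. (1.3), which also equals the squared modulus of the exact scattering state at the origin. Each pair contributes a Gumbel variable, and all genuine many-body effects come from the correlations between these variables.

This structure gives the reflection law (4.2), the convergent series with two-sided bounds (4.4), and the explicit result (5.2) with (5.5).

Our results concern a pointlike vertex and non-relativistic particles with nonzero relative velocities. A finite source size, which matters in heavy-ion collisions, is not included. From fourth order on, the coefficients are given by eq. (5.1) and bounded by eq. (4.3), but we have not reduced them to known special functions.

## A The Infrared Limit

We consider one pair and write $\mathbf R_s=\mathbf ns+\mathbf W_s$ and $R=|\mathbf R|$. Below, $\|\cdot\|$ is the $L^k$ norm for any fixed $k<\infty$, and the $O$ symbols refer to this norm. We use

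$$
|R_s-s|\le|\mathbf W_s|,\qquad dR=(1+\epsilon_s)\,ds+d\beta,\qquad \epsilon_s=\frac{\mathbf n\cdot\mathbf R_s}{R_s}-1+\frac1{R_s},
$$

where $\beta$ is a one-dimensional Brownian motion.

First, we integrate the equation for $R$ over $[j,j+1]$. This gives

$$
\int_j^{j+1}\frac{ds}{R_s}\le2+|\mathbf W_{j+1}-\mathbf W_j|+|\beta_{j+1}-\beta_j| ,
$$

so the left side has bounded norm, uniformly in $j\ge0$.

If $R_s\ge s/2$, then $|1/R_s-1/s|\le2|\mathbf W_s|/s^2$, whose norm is $O(s^{-3/2})$. If $R_s<s/2$, then $|1/R_s-1/s|\le1/R_s$. The second case occurs in $[j,j+1]$ only when $\sup_{s\le j+1}|\mathbf W_s|>j/2$, and the probability of this is exponentially small in $j$. Using Hölder's inequality and summing over $j$, we obtain

$$
\Big\|\int_S^\infty\Big|\frac1{R_s}-\frac1s\Big|\,ds\Big\|=O(S^{-1/2})\qquad(S\ge1). \tag{A.1}
$$

This proves the convergence in eq. (2.5).

Next, let ${\rm Re}\,\nu\ge0$ and $0<|\nu|\le1$. For $f_s=e^{-\nu R_s}/s$, Itô's formula gives

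$$
\nu\Big(1-\frac\nu2\Big)f\,ds=-df-\frac fs\,ds-\nu f\,(\epsilon_s\,ds+d\beta).
$$

We have $|f_s|\le1/s$ and $|\epsilon_s|\le2|\mathbf W_s|/s+1/R_s$. We integrate from $S$ to $S'$, and use eq. (A.1) and the Burkholder–Davis–Gundy inequality. Replacing $1/s$ by $1/R_s$ with eq. (A.1) again, we find

$$
\Big\|\int_S^{S'}\frac{e^{-\nu R_s}}{R_s}\,ds\Big\|=O\Big(\frac1{|\nu|S}+S^{-1/2}\Big), \tag{A.2}
$$

uniformly in $S'>S$ and in $\nu$. Hence $X(\nu)$ exists as a locally uniform limit of integrals over finite intervals. It is analytic for ${\rm Re}\,\nu>0$ and continuous up to ${\rm Re}\,\nu=0$, as those integrals are.

On the interval $[0,S]$, we use

$$
\Big|\frac{e^{-\nu R_s}-1}{R_s}-\frac{e^{-\nu s}-1}s\Big|\le\frac{2|\nu||\mathbf W_s|}s
$$

and

$$
\int_0^S\frac{1-e^{-\nu s}}s\,ds=\ln(\nu S)+\gamma_E+O\Big(\frac1{|\nu|S}\Big).
$$

Combining these with eqs. (A.1) and (A.2), we obtain

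$$
X(\nu)=X+\ln\frac2\nu-\gamma_E+O\Big(|\nu|S^{1/2}+\frac1{|\nu|S}+S^{-1/2}\Big).
$$

The choice $S=|\nu|^{-4/3}$ gives eq. (2.6).
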